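\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A counting proof of the equal contribution theorem]{A counting proof of the equal contribution theorem for cliques in semi-primitive pseudo-Paley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asgarli and Yip studied pseudo-Paley graphs of order $q$ built from semi-primitive cyclotomic classes. Under a necessary parity condition, they proved that a clique which contains $0$ and attains the upper bound $\sqrt{q}$ meets all classes of the connection set equally. Their argument rests on Stickelberger's theorem, the sign of the quadratic Gauss sum, and a Fourier analytic description of such cliques. We give a short, self-contained proof that uses no characters, Gauss sums, or eigenvalues. One identity, obtained by listing the monic quadratic polynomials over $\F_{\sqrt{q}}$, yields both the bound and the equal contribution.
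\end{abstract}

\maketitle

\section{Introduction}

In what follows, $q$ is a power of an odd prime $p$, and $g$ is a generator of the multiplicative group $\F_q^*$ of the field $\F_q$. The largest size of a clique in a graph $X$ is written $\omega(X)$.

If $2d$ divides $q-1$, then $\F_q^*$ splits into the $2d$-th \emph{cyclotomic classes} $C_j=g^j\langle g^{2d}\rangle$, indexed by $j\in\Z/2d\Z$. They are called \emph{semi-primitive} when $2d$ divides $p^t+1$ for some $t$. Brouwer, Wilson, and Xiang \cite{BWX} showed that unions of such classes define strongly regular Cayley graphs. Taking half of the classes gives the following family, studied by Asgarli and Yip \cite{AY}.

\begin{defn}\label{def:pp}
Let $d\geq 1$, and suppose that $t$ is the least positive integer with $2d\mid p^t+1$. Let $q=p^{2rt}$ with $r\geq 1$, and let $I$ be a $d$-element subset of $\Z/2d\Z$. The \emph{semi-primitive pseudo-Paley graph} $PP(q,2d,I)$ has vertex set $\F_q$, and two vertices are adjacent when their difference lies in
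\[
D=\bigcup_{j\in I}C_j.
\]
\end{defn}

For instance, $PP(q,2,\{0\})$ is a Paley graph and $PP(q,4,\{0,1\})$ is a Peisert graph. All graphs in the family have the spectrum of a Paley graph, so Delsarte's bound \cite{Del73} limits their cliques to $\sqrt{q}$ vertices. In the Paley graph, Blokhuis \cite{Blo84} proved that every clique of this size is an affine image of $\F_{\sqrt{q}}$. For the other graphs, the picture depends on the parity of $r$. If $r$ is odd, then $\F_{\sqrt{q}}^*\subset C_0$, so each $j\in I$ gives a maximum clique $g^j\F_{\sqrt{q}}$ whose nonzero elements all lie in one class. If $r$ is even, a clique of size $\sqrt{q}$ has to be spread evenly over the classes.

\subsection{Main result}

We give a new proof of this last fact, which is the main theorem of \cite{AY}.

\begin{thm}[{\cite[Theorem 1.6]{AY}}]\label{thm:main}
Let $X=PP(q,2d,I)$ be as in Definition~\ref{def:pp}, and assume that $r$ is even. Every clique in $X$ has at most $\sqrt{q}$ vertices. If a clique $A$ has exactly $\sqrt{q}$ vertices and contains $0$, then
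\[
|A\cap C_j|=\frac{\sqrt{q}-1}{d}\qquad\text{for every } j\in I.
\]
\end{thm}

The only earlier proof we know of is the original one. It starts from Stickelberger's theorem and the sign of the quadratic Gauss sum, and evaluates the Gauss sums of all orders dividing $2d$ by a case analysis. From these it obtains the Gauss periods, and shows that the Fourier transform of a clique of size $\sqrt{q}$ vanishes on $d$ of the classes \cite[Proposition 3.2]{AY}. It ends by solving a $d\times d$ linear system. The later steps can be shortened by quoting \cite{BWX} and the equality case of Delsarte's bound, but the proof then still depends on the evaluation of the Gauss periods.

The proof below needs none of these steps and quotes no result beyond the basic structure of finite fields. It consists of one double count and one sum of squares.

\subsection{Structure of the paper}

Section~\ref{sect:background} fixes notation and describes the idea of the proof and its sources. Section~\ref{sect:main} deduces Theorem~\ref{thm:main} from a counting identity, Proposition~\ref{prop:key}, which is proved in Section~\ref{sect:key}.

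\section{Background and overview of the proof}\label{sect:background}

\subsection{Cyclotomic classes and the norm map}

From now on $r$ is even. Put
\[
s=\sqrt{q}=p^{rt},\qquad m=\frac{s-1}{2d}.
\]
Since $s\equiv(-1)^r=1\pmod{2d}$, the number $m$ is an integer. This is our only use of the parity of $r$.

The norm $N(x)=x^{s+1}$ maps $\F_q$ to $\F_s$, and $N(g)$ generates $\F_s^*$. Let $K_j=N(g)^j\langle N(g)^{2d}\rangle$ be the $2d$-th cyclotomic classes of $\F_s$. Writing $x\in\F_q^*$ as a power of $g$, we see that
\begin{equation}\label{eq:norm}
x\in C_j\iff N(x)\in K_j.
\end{equation}
We have $|K_j|=m$ and $|C_j|=m(s+1)$. Also $N(-1)=1$, so $-1\in C_0$ and $D=-D$. Finally, $2d\mid p^t+1$ gives
\begin{equation}\label{eq:semi}
w^{p^t+1}\in K_0\qquad\text{for all } w\in\F_s^*.
\end{equation}

\subsection{The idea and related work}

By \eqref{eq:norm}, the classes $C_j$ are defined by the norm form on the plane $\F_q$ over $\F_s$. We show that the sum we need merely changes sign when the norm form is replaced by the split form $uv$ on $\F_s^2$. After a Frobenius map is applied to one coordinate, the set $\{(u,v):uv\in K_j\}$ becomes a union of $m$ lines through the origin, with the origin removed. On each line the sum can be read off directly.

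The identity obtained in this way also follows from the uniform cyclotomic numbers of Baumert, Mills, and Ward \cite{BMW}. Our contribution is its direct proof and the short route from it to Theorem~\ref{thm:main}. Several of the ingredients have appeared before. Sorting monic quadratics by their factorization is the degree two step in Weil's proof \cite{Weil} of the Davenport--Hasse theorem, and Kudo and Nogata \cite{KN} use it for the cyclotomic numbers of order $s-1$ in $\F_{s^2}$. Relation \eqref{eq:semi} is the usual starting point for semi-primitive Gauss sums. The sum of squares in Section~\ref{sect:main} is the classical second moment argument for cliques in strongly regular graphs; see Greaves and Soicher \cite{GS}.

In related work, Feng, Wen, Xiang, and Yin \cite{FWXY} pull back semi-primitive classes along elliptic and hyperbolic quadratic forms, taking the Gauss periods as known. For odd $r$, the classes are themselves unions of punctured lines, which is exploited in \cite{AGLY}. Huczynska, Johnson, and Paterson \cite{HJP} give a different character-free method for computing cyclotomic numbers, based on Singer difference sets.

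\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

Both assertions of the theorem come from summing a translate of a function over one cyclotomic class. The functions we need are the following.

\begin{defn}
A function $f\colon\F_q\to\Z$ is \emph{balanced} if $f(0)=0$, it takes a constant value $f_j$ on each class $C_j$, and $f_0+f_1+\cdots+f_{2d-1}=0$.
\end{defn}

\begin{prop}\label{prop:key}
If $f$ is balanced and $a\in C_i$, then for every $j$,
\begin{equation}\label{eq:key}
\sum_{x\in C_j}f(x-a)=m(f_i+f_j)-s f_j\delta_{ij},
\end{equation}
where $\delta_{ij}$ is $1$ if $i=j$ and $0$ otherwise.
\end{prop}

We first deduce the theorem, and prove the proposition in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the balanced function with $f_j=1$ for $j\in I$ and $f_j=-1$ for $j\notin I$. Then $\sum_x f(x)=0$ and $\sum_x f(x)^2=q-1$. Multiplying \eqref{eq:key} by $f_j$ and summing over all $j$ gives
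\[
\sum_{x\in\F_q}f(x)f(x-a)=2dm-s=-1\qquad\text{for all } a\neq 0.
\]

Let $A$ be a clique with $n$ vertices, and set
\[
F(x)=1+\sum_{a\in A}f(x-a).
\]
Expanding the square and using the three sums above, we find $\sum_{x}F(x)^2=q+n(q-1)-n(n-1)$. Since $A$ is a clique, $F(x)=n$ for each $x\in A$. Removing these $n$ terms leaves
\[
\sum_{x\notin A}F(x)^2=(n+1)(q-n^2).
\]
Hence $n\leq s$. Moreover, if $n=s$, then $F$ equals $s$ on $A$ and vanishes outside $A$.

Now suppose that $n=s$ and $0\in A$. Fix $j\in I$, and sum the definition of $F$ over $x\in C_j$. The left side gives $s|A\cap C_j|$. On the right, the constant $1$ and the term $a=0$ each give $|C_j|=m(s+1)$. The other $s-1$ elements $a\in A$ lie in $D$. By \eqref{eq:key}, each of them gives $2m-s$ if $a\in C_j$, and $2m$ otherwise. Thus
\[
s|A\cap C_j|=2m(s+1)+2m(s-1)-s|A\cap C_j|,
\]
that is, $|A\cap C_j|=2m=(\sqrt{q}-1)/d$.
\end{proof}

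The same count applies to cliques that avoid $0$.

\begin{cor}
Let $X$ be as in Theorem~\ref{thm:main}, and let $A$ be a clique of size $\sqrt{q}$ with $0\notin A$. Then $|A\cap C_j|=(\sqrt{q}-1)/(2d)$ for every $j\in I$.
\end{cor}

\begin{proof}
Keep $f$ and $F$ as above. Since $F(0)=0$ and $f(-a)=f(a)$, we have $\sum_{a\in A}f(a)=-1$. Summing $F$ over $C_j$ and applying \eqref{eq:key} now gives $s|A\cap C_j|=m(s+1)+m(s-1)-s|A\cap C_j|$, so $|A\cap C_j|=m$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sect:key}

Replacing $f$ by the balanced function $x\mapsto f(ax)$ and $j$ by $j-i$, we may assume that $a=1$ and $i=0$. Define $h\colon\F_s\to\Z$ by $h(0)=0$ and $h=f_\ell$ on $K_\ell$ for each $\ell$. Then $\sum_{y\in\F_s}h(y)=0$, and $f=h\circ N$ by \eqref{eq:norm}.

Consider the two lists of polynomials
\[
(T-x)(T-x^s),\quad x\in\F_q,\qquad\text{and}\qquad (T-u)(T-v),\quad (u,v)\in\F_s^2.
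\]
Together they contain each monic quadratic $P\in\F_s[T]$ exactly twice. Indeed, $P$ occurs twice in the first list if it is irreducible, twice in the second if it has two distinct roots in $\F_s$, and once in each if it has a double root. Also, $P\mapsto(P(0),P(1))$ is a bijection from the monic quadratics to $\F_s^2$, and in the first list this pair is $(N(x),N(x-1))$. Summing $h(P(1))$ over all entries with $P(0)\in K_j$ therefore gives
\begin{equation}\label{eq:lists}
\sum_{x\in C_j}f(x-1)+\sum_{\substack{u,v\in\F_s\\ uv\in K_j}}h\big((u-1)(v-1)\big)=2m\sum_{y\in\F_s}h(y)=0.
\end{equation}

In the second sum, substitute $(u,v)=(kw,w^{p^t})$, where $k,w\in\F_s^*$. This is a bijection of $(\F_s^*)^2$. Since $uv=kw^{p^t+1}$, relation \eqref{eq:semi} turns the condition $uv\in K_j$ into $k\in K_j$. The terms with $w=1$ vanish. For $w\neq1$ we have
\[
(u-1)(v-1)=(kw-1)(w-1)^{p^t}=\frac{kw-1}{w-1}\,(w-1)^{p^t+1}.
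\]
By \eqref{eq:semi} again, the second sum in \eqref{eq:lists} equals
\[
\sum_{k\in K_j}\ \sum_{w\in\F_s\setminus\{0,1\}}h\Big(\frac{kw-1}{w-1}\Big).
\]
If $k\neq1$, then $\frac{kw-1}{w-1}=k+\frac{k-1}{w-1}$ takes each value in $\F_s\setminus\{1,k\}$ once, so the inner sum is $-h(1)-h(k)=-(f_0+f_j)$. The value $k=1$ occurs exactly when $j=0$, and its inner sum is $(s-2)f_0=-(f_0+f_j)+sf_j$. Hence the double sum is $-m(f_0+f_j)+sf_j\delta_{0j}$. Substituting this into \eqref{eq:lists} proves \eqref{eq:key}. \qed

\end{document}
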